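\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\oY}{\overline Y}
\newcommand{\uY}{\underline Y}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Exact renewal speed of singularity sets]{Exact renewal speed of the singularity sets of independent random cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random cascades, growth speed, multifractal analysis, large deviations}
\subjclass[2020]{60G57, 60F10, 60J80, 28A80}

\begin{abstract}
Let $G_j$ be the first generation from which a H\"older singularity set is visible, with precision $\varepsilon_n$ at generation $n$, in all the rescaled copies of generation $j$ of a Mandelbrot cascade. We show that $G_j\varepsilon_{G_j}$ is at most linear in $j$, and we find the optimal constant for all but at most three H\"older exponents. The result holds almost surely for all exponents at once, for unbounded weights, and for precisions down to the threshold of the law of the iterated logarithm. For bounded weights there is a second regime, in which $G_j\varepsilon_{G_j}$ is equivalent to an explicit multiple of $\log j$.
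\end{abstract}
\maketitle

\section{Introduction}

This paper determines the first scale at which the multifractal structure of a Mandelbrot cascade \cite{M,KP} can be seen in all its rescaled copies of a given generation. The problem comes from Barral and Seuret \cite{BS}, who bounded this scale from above for the needs of their theory of heterogeneous ubiquity. We replace their bounds by exact asymptotics.

\subsection*{Growth speed in the singularity sets of the copies}

Let $\mu$ be the cascade on $[0,1]$ generated by a positive random vector $W=(W_0,\dots,W_{b-1})$. Set
$$
\tau(q)=-\log_b\E\sum_iW_i^q,\qquad \tau^*(\alpha)=\inf_{q\in\mathbb R}\big(\alpha q-\tau(q)\big),
$$
and let $J$ be the open interval where $\tau^*(\tau'(q))>0$. For $q\in J$, an analyzing measure $\mu_q$ is carried by the points at which $\mu$ has exponent $\tau'(q)$. On the $b$-adic interval coded by a word $w$, the measures $\mu$ and $\mu_q$ are rescaled versions of copies $\mu^w$ and $\mu_q^w$.

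Fix a precision $\varepsilon_n\to0$ and a fraction $f\in(0,1)$. The \emph{growth speed} $G_q[w]$ is the least $p$ such that a fraction $f$ of the mass of $\mu_q^w$ sits on points $t$ with the following property: for all $n\ge p$, the $b$-adic intervals $I$ of generation $n$ next to $t$ satisfy
$$
b^{-n(\tau'(q)+\varepsilon_n)}\le\mu^w(I)\le b^{-n(\tau'(q)-\varepsilon_n)}.
$$

\subsection*{Earlier work}

The best uniform bound that we know of is \cite[Theorem 2]{BS}. Random Gibbs measures are considered in \cite{BSG}.

\medskip\noindent{\bf Theorem A.} {\em Let $K$ be a compact subinterval of $J\cap\mathbb R_+$ and suppose that the weights are bounded away from $0$, or let $K\subset J\cap\mathbb R_-$ and suppose that they are bounded above. If $\varepsilon_n\ge n^{-1/2}(\log n)^{1/2+\eta}$, then almost surely, for large $j$,
$$
\sup_{q\in K}\max_{|w|=j}G_q[w]\le\exp\big((j\log^\eta j)^{1/(1+2\eta)}\big).
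$$
If $\varepsilon_n\ge(\log n)^{-\eta}$, the bound becomes $j(\log j)^{\eta'}$, for any $\eta'>2\eta$.}

\medskip

Two other lines of work are related to ours. The first concerns large deviations for the empirical distribution of a branching random walk, which corresponds to $q=0$ \cite{LP,LT,CH,ZZ}. From \cite{LP,LT,CH} we borrow the idea of shifting the whole population by acting on the first generations. The second concerns the logarithmic derivative of $q\mapsto\|\mu_q\|$. For binary lognormal cascades and $q>0$, Chen, Huang and Ma \cite{CHM} proved that its negative part has all exponential moments. Proposition~\ref{ratio} below is a two-sided estimate in this spirit, for general weights.

\subsection*{The main results in simplified form}

Suppose here that $\varepsilon_n$ decreases, that $\sqrt n\,\varepsilon_n$ increases, and that $\varepsilon_n\gg\sqrt{\log\log n/n}$. Put
$$
M_j(q)=\max_{|w|=j}G_q[w]\,\varepsilon_{G_q[w]}.
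$$

\noindent{\bf Theorem B.} {\em Suppose that $\tau$ is finite on $\mathbb R$, or restrict $q$ and the weights as in Theorem A. Almost surely, for all $q\in J\setminus\{0\}$ except at most two deterministic values,
$$
\lim_{j\to\infty}\frac{M_j(q)}{j}=\frac{\tau^*(\tau'(q))}{|q|\,\big|\tau^*(\tau(q)/q)\big|}.
$$}

The denominator involves the negative part of $\tau^*$. Theorem~\ref{linear} removes the restrictions on the weights, at the price of a second term in the constant. For lognormal weights, $J$ has the form $(-q_c,q_c)$ and the limit is $4|q|/(q_c^2-q^2)$. When the limit is a positive number $1/\kappa$, the two bounds of Theorem~A become
\begin{align*}
\max_{|w|=j}G_q[w]&\sim\frac{j^2}{\kappa^2(2\log j)^{1+2\eta}}&&\text{for }\varepsilon_n=n^{-1/2}(\log n)^{1/2+\eta},\\
\max_{|w|=j}G_q[w]&\sim\frac{j(\log j)^\eta}{\kappa}&&\text{for }\varepsilon_n=(\log n)^{-\eta}.
\end{align*}

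The limit in Theorem B vanishes when the weights of $\mu_q$ stay below $1$. For bounded weights, the right order is then logarithmic.

\medskip\noindent{\bf Theorem C.} {\em Suppose that the weights are bounded away from $0$ and $\infty$. Almost surely, for all $q$ such that $\operatorname{ess\,sup}\max_ib^{\tau(q)}W_i^q<1$, the ratio $M_j(q)/\log_bj$ converges to the constant $\beta(q)$ given by \eqref{beta}.}

\medskip

The proof of Theorem A bounds the expected mass of the bad points, which decays like $b^{-cp\varepsilon_p^2}$. However, a copy is slow only if a fixed fraction of its mass is bad. This requires that fraction to be shifted by $p\varepsilon_p$ during the first $O(p\varepsilon_p)$ generations. We compute the cost of such a shift.

Two cases remain incomplete. At no more than three values of $q$ we prove only the upper bound in Theorem~\ref{linear}. When the constant in that theorem is $0$ and Theorem C does not apply, we obtain only $M_j(q)=o(j)$.

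Section~\ref{general} contains general estimates. The main results are stated and proved in Section~\ref{main}. Section~\ref{typical} treats the copies met along a $\mu_q$-typical point.

\section{General estimates for growth speeds}\label{general}

\subsection{Fine level sets and cuts}

Let $\A=\{0,\dots,b-1\}$ with $b\ge2$. A word $v$ of length $|v|$ codes a semi-open $b$-adic interval $I_v$, and $t|n$ is the word of length $n$ whose interval contains $t$. Fix an integer $N\ge0$. Two words of length $n$ are \emph{neighbors} if the left end points of their intervals are at distance at most $Nb^{-n}$. A word is \emph{extreme} if it is among the first $N$ or the last $N$ words of its length. A \emph{cut} is a finite set of words whose intervals partition $[0,1)$. Its \emph{depth} is the largest length of its words.

Logarithms without a subscript are natural. The constants $C,c>0$ may change from line to line. Throughout the paper we assume that
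\begin{equation}\label{eps}
0<\varepsilon_n\to0,\qquad \varepsilon_{n+1}\le\varepsilon_n\ \text{ and }\ \sqrt{n+1}\,\varepsilon_{n+1}\ge\sqrt n\,\varepsilon_n\ \text{ for large }n.
\end{equation}
Put $x_n=n\varepsilon_n\log b$. This sequence is eventually increasing, $x_n=o(n)$, and $x_{n+1}/x_n\to1$.

For finite measures $\mu,\nu$ on $[0,1)$ with full support and $\alpha\in\mathbb R$, define
\begin{gather*}
\Delta_n(t)=\max\big\{|\log\mu(I_u)+n\alpha\log b|:\ u\text{ is a neighbor of }t|n\big\},\\
E_p(\mu,\alpha)=\{t:\ \Delta_n(t)\le x_n\text{ for all }n\ge p\},\\
GS(\nu,\mu,\alpha)=\inf\{p\ge1:\ \nu(E_p(\mu,\alpha))\ge f\|\nu\|\}.
\end{gather*}
As in the introduction of \cite{BS}, the threshold is a fraction of the total mass.

Let $\overline\Delta_n(t)=\infty$ if $t|n$ is extreme, and $\overline\Delta_n(t)=\Delta_n(t)$ otherwise. For a parameter $\delta\in(0,1)$, set
$$
D_p(\mu,\alpha)=\big\{t:\ \overline\Delta_n(t)>x_{\max(n,p)}-(1-\delta)x_p\text{ for some }n\ge p/2\big\}.
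$$

\begin{proposition}\label{cut}
Let $p$ be large and let $\LL$ be a cut of depth at most $p/2$. Suppose that for each $v\in\LL$ there are measures $\mu^v,\nu^v$ and numbers $S(v),L(v)$ such that, for all words $u$,
$$
\mu(I_{vu})=e^{S(v)}b^{-|v|\alpha}\mu^v(I_u),\qquad \nu(I_{vu})=e^{L(v)}\nu^v(I_u).
$$
Then, with $z_v=\nu^v(D_p(\mu^v,\alpha))$ and $E_p=E_p(\mu,\alpha)$,
\begin{align}
\nu(E_p^c)&\le\sum_{v\in\LL}e^{L(v)}\big(z_v+\|\nu^v\|\one_{\{|S(v)|>(1-\delta)x_p\}}\big),\label{up}\\
\nu(E_p)&\le\sum_{v\in\LL}e^{L(v)}\big(z_v+\|\nu^v\|\one_{\{|S(v)|\le(1+\delta)x_p\}}\big).\label{down}
\end{align}
\end{proposition}

\begin{proof}
Let $t\in I_v$, and let $t'$ be its image under the increasing similitude from $I_v$ onto $[0,1)$. Suppose that $t'\notin D_p(\mu^v,\alpha)$. If $n\ge p$, then $n'=n-|v|\ge p/2$, so $t'|n'$ is not extreme. The neighbors of $t|n$ are therefore the words $vu$, where $u$ is a neighbor of $t'|n'$. Hence
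$$
\big|\Delta_n(t)-|S(v)|\big|\le x_n-(1-\delta)x_p .
$$
If $|S(v)|\le(1-\delta)x_p$, this gives $t\in E_p$. If $|S(v)|>(1+\delta)x_p$, the case $n=p$ gives $t\notin E_p$.
\end{proof}

\subsection{Two recursive inequalities}

Here $(A_0,\dots,A_{b-1})$ is a positive random vector. For a random variable $V$, the variables $V[i]$ are independent copies of $V$, independent of this vector. The first lemma is a variant of a result of Liu \cite{L}. The second is a variant of the moment recursion of Kahane and Peyri\`ere \cite{KP}.

\begin{lemma}\label{neg}
Suppose that $V>0$ and $V\ge\min(1,\sum_iA_iV[i])$. If $g>0$ and $\E(\max_iA_i)^{-g}<\infty$, then $\E V^{-g}<\infty$.
\end{lemma}

\begin{proof}
Relabel so that $A_0$ is the largest coordinate. For $\eta\in(0,1)$ and $n\ge1$,
$$
V^{-g}\wedge n\le\eta^{-g}+\one_{\{A_1V[1]<\eta\}}(1+A_0^{-g})\,(V[0]^{-g}\wedge n).
$$
By dominated convergence, $\E\big(\one_{\{A_1V[1]<\eta\}}(1+A_0^{-g})\big)\le1/2$ for small $\eta$. Thus $\E(V^{-g}\wedge n)\le2\eta^{-g}$ for all $n$.
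\end{proof}

\begin{lemma}\label{pos}
Let $T_0=1$ and $0\le T_{m+1}\le\sum_iA_iT_m[i]$. Suppose that $0<l<k$, that $\E\sum_iA_i^k<1$ and that $\sup_m\E T_m^l<\infty$. Then $\sup_m\E T_m^k<\infty$.
\end{lemma}

\begin{proof}
For every $\eta>0$ there is $C$ such that, for all $a_i\ge0$,
$$
\Big(\sum_ia_i\Big)^k\le(1+\eta)\sum_ia_i^k+C\sum_{i\ne i'}a_i^{k-l}a_{i'}^l .
$$
Indeed, the first term suffices if the second largest $a_i$ is a small enough fraction of the largest, and the second term suffices otherwise. We have $A_i^{k-l}A_{i'}^l\le A_i^k+A_{i'}^k$. By independence and Jensen's inequality, $t_m=\E T_m^k$ therefore satisfies $t_{m+1}\le\rho t_m+Ct_m^{1-l/k}$, with $\rho<1$ if $\eta$ is small. Such a sequence is bounded.
\end{proof}

\section{Main results for independent random cascades}\label{main}

\subsection{Definition}

Let the vectors $W(v)$, indexed by the words, be independent copies of $W$. Set $X(\emptyset)=0$ and $X(vi)=X(v)+\log W_i(v)$. If $Z$ is a function of the weights, $Z[v]$ denotes the same function of $(W(vu))_u$. For measures we write $\mu^v$ instead. Let
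$$
\varphi(q)=\log\E\sum_iW_i^q=-\tau(q)\log b,\qquad h(q)=\varphi(q)-q\varphi'(q).
$$
The interval $J$ consists of the interior points of $\{\varphi<\infty\}$ at which $h>0$.

We keep the standing assumptions of \cite{BS}. Thus $\varphi(1)=0$, $0\in J$, and either $1\in J$, or $\varphi$ is finite near $1$ and $h(1)=0$ (the critical case). In both cases the cascade $\mu$ satisfies
$$
\mu(I_v)=e^{X(v)}Y[v],\qquad Y=\|\mu\|>0,\qquad \E Y^{1/2}<\infty;
$$
see \cite{KP,B} and \cite[Section 3.1]{BS}. We use nothing else about $\mu$.

\subsection{Analyzing measures}

For $q\in J$ let $W_{q,i}=W_i^qe^{-\varphi(q)}$, and set
$$
L_q(v)=qX(v)-|v|\varphi(q),\qquad S_q(v)=X(v)-|v|\varphi'(q),\qquad Y_{q,m}=\sum_{|v|=m}e^{L_q(v)}.
$$
Almost surely, for all $q\in J$, the sequence $Y_{q,m}$ has a positive limit $Y_q$, and $\mu_q(I_v)=e^{L_q(v)}Y_q[v]$ defines a measure without atoms \cite{Big,B}. We write
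$$
G_q=GS(\mu_q,\mu,\tau'(q)).
$$
Proposition~\ref{cut} applies to $G_q$ with $S=S_q$ and $L=L_q$.

Under the probability $\PP(d\omega)\mu_q(dt)$, the sequence $S_q(t|n)$ is a centered random walk. The logarithmic Laplace transform of its steps is
$$
\Lambda_q(\theta)=\varphi(q+\theta)-\varphi(q)-\theta\varphi'(q).
$$

Given a compact interval $K\subset J$, put $\oY=\sup_m\sup_KY_{q,m}$ and $\uY=\inf_m\inf_KY_{q,m}$. If $q\in[q',q'']\subset K$, $q''-q'\le1/n$ and $|v|\le n$, then
\begin{equation}\label{grid}
e^{L_q(v)}\le C\big(e^{L_{q'}(v)}+e^{L_{q''}(v)}\big),\qquad |S_q(v)-S_{q'}(v)|+|S_q(v)-S_{q''}(v)|\le C.
\end{equation}
The next lemma follows the method of \cite{Big,B}.

\begin{lemma}\label{avg}
There are $\gamma\in(1,2]$ and $C,c>0$, depending on $K$, such that the following holds for all $m\ge0$ and every function $Z\ge0$ of the weights in $L^\gamma$.

\noindent 1. $\big\|\sup_K|\sum_{|v|=m}e^{L_q(v)}(Z[v]-\E Z)|\big\|_\gamma\le Ce^{-cm}\|Z\|_\gamma$.

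\noindent 2. $\|\sup_K|Y_q-Y_{q,m}|\|_\gamma\le Ce^{-cm}$. The norm $\|\oY\|_\gamma$ is finite, and so are $\E\uY^{-c}$ and $\E Y^{-c}$.

\noindent 3. $\E\sup_K\sum_{|v|=m}e^{L_q(v)}Z[v]\le C\,\E Z+Ce^{-cm}\|Z\|_\gamma$.
\end{lemma}

\begin{proof}
Since $h>0$ on $K$, we can choose $\gamma$ so that $\varphi$ is finite near $\gamma K$ and $\varphi(\gamma q)<\gamma\varphi(q)$ on $K$. Then, uniformly on $K$,
$$
\E\sum_{|v|=m}(1+|S_q(v)|)^\gamma e^{\gamma L_q(v)}\le Ce^{-\gamma cm}.
$$
Let $F(q)$ be the sum in item 1, and note that $\partial_qL_q=S_q$. Independent centered variables satisfy $\E|\sum\xi_i|^\gamma\le2\sum\E|\xi_i|^\gamma$ \cite{BE}. Applied conditionally on the first $m$ generations, this bounds $\|F(q)\|_\gamma$ and $\|F'(q)\|_\gamma$ by $Ce^{-cm}\|Z\|_\gamma$. Item 1 follows from
\begin{equation}\label{sob}
\sup_K|F|\le|F(\min K)|+\int_K|F'|.
\end{equation}

The same argument applies to $Y_{q,m+1}-Y_{q,m}$, because $\sum_iW_{q,i}-1$ and its derivative in $q$ are centered and bounded in $L^\gamma$. This gives the first two claims of item 2. The convergence is thus uniform on $K$, so $\uY>0$. The negative moments come from Lemma~\ref{neg}, with $A_i=\inf_KW_{q,i}$ for $\uY$ and $A_i=W_i$ for $Y$. Item 3 follows from items 1 and 2.
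\end{proof}

\subsection{Main results}

Let
$$
\varsigma=\liminf_{n\to\infty}\frac{x_n}{\sqrt{2n\log\log n}},\qquad J_\varepsilon=\{q\in J:\ \varphi''(q)<\varsigma^2\}.
$$
The set $J_\varepsilon$ is open, and it equals $J$ if $\varsigma=\infty$. The first theorem shows that this is the natural range. For a single $q$ it is essentially the classical law of the iterated logarithm; the point is the uniformity in $q$.

\begin{theorem}\label{lil}
Almost surely, for all $q\in J_\varepsilon$, the set $\bigcup_pE_p(\mu,\tau'(q))$ has full $\mu_q$-measure. If $q\in J$ and $\limsup_n x_n^2/(2n\log\log n)<\varphi''(q)$, then almost surely this set is $\mu_q$-null and $G_q=\infty$.
\end{theorem}

Let $\varphi^*(d)=\sup_u(ud-\varphi(u))$. For $q\in J\setminus\{0\}$ define
\begin{align*}
\kappa_1(q)&=\frac{|q|\,\varphi^*(\varphi(q)/q)}{h(q)}=-\frac{|q|\,\tau^*(\tau(q)/q)}{\tau^*(\tau'(q))},\\
\lambda(q)&=\liminf_{y\to\infty}-\frac1y\log\PP\Big(\max_iW_i^{\operatorname{sgn}q}\le e^{-y}\Big),\\
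\kappa(q)&=\min\big(\kappa_1(q),\lambda(q)\big).
\end{align*}
Also set $\kappa(0)=\sup\{a:\ \varphi(a)+\varphi(-a)<\infty\}$. All these numbers lie in $(0,\infty]$. For $\kappa_1$, this is because $u\mapsto u\varphi(q)/q-\varphi(u)$ vanishes at $u=q$ with derivative $h(q)/q\neq0$. For the others, it is because $\varphi$ is finite near $0$. If $\max_iW_{q,i}<1$ almost surely, then $\kappa_1(q)=\infty$, since $\varphi^*(\varphi(q)/q)\ge-\log\E\sum_iW_{q,i}^t$ for all $t$.

Call $q$ \emph{exceptional} if $q=0$, or if $\max_iW_{q,i}\le1$ almost surely with equality on an event of positive probability. The function $\varphi(q)/q$ is strictly monotone on each component of $J\setminus\{0\}$. Hence there are at most three exceptional values.

\begin{theorem}[{\bf Exact growth speed}]\label{linear}
The following holds almost surely.

\noindent 1. For every compact set $K\subset J_\varepsilon$,
$$
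\limsup_{j\to\infty}\ \sup_{q\in K}\frac{M_j(q)}j\le\sup_{q\in K}\frac1{\kappa(q)},
$$
and the left side is finite.

\noindent 2. For every non-exceptional $q\in J_\varepsilon$,
$$
\limsup_{j\to\infty}\frac{M_j(q)}j=\frac1{\kappa(q)}.
$$
This upper limit is a limit if $\kappa_1(q)\le\lambda(q)$, or if the lower limit defining $\lambda(q)$ is a limit.
\end{theorem}

Under the hypotheses of Theorem B we have $\lambda(q)=\infty$, so Theorem B follows.

Now suppose that the support $\Sigma$ of $W$ is a compact subset of $(0,\infty)^b$. For $w\in\Sigma$, write $w_{q,i}=w_i^qe^{-\varphi(q)}$. Let $J_0\subset J$ be the open set of those $q$ for which $\max_\Sigma\max_iw_{q,i}<1$. For $q\in J_0$, define $r=r(q)$ by
$$
\min_{w\in\Sigma}\sum_iw_{q,i}^{\,r}=1.
$$
Since $\E\sum_iW_{q,i}=1$, we have $0<r\le1$. Moreover $r=1$ exactly when $\sum_iW_{q,i}=1$ almost surely. Put
$$
\psi(s)=\max_{w\in\Sigma}\log\sum_iw_i^s,\qquad \mathcal H(d)=\inf_{s\in\mathbb R}(\psi(s)-sd),\qquad \ell_q(d)=\varphi(q)-qd.
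$$
We shall see that $\mathcal D_q=\{d:\ \mathcal H(d)\ge r\ell_q(d)\}$ is a non-empty compact interval on which $\ell_q>0$. Define
\begin{equation}\label{beta}
\beta(q)=\max_{d\in\mathcal D_q}\frac{|d-\varphi'(q)|}{r\,\ell_q(d)}.
\end{equation}

\begin{theorem}[{\bf Logarithmic growth speed}]\label{loga}
Suppose that $\Sigma$ is a compact subset of $(0,\infty)^b$. Almost surely, for all $q\in J_0\cap J_\varepsilon$,
$$
\lim_{j\to\infty}\frac{M_j(q)}{\log_bj}=\beta(q).
$$
\end{theorem}

For example, let the $\log W_i$ be independent and identically distributed, with essential bounds $d_-<d_+$. For $q\in J_0\cap\mathbb R_+$ one finds $\mathcal D_q=[d_-,d_+]$ and $r=\log b/\ell_q(d_-)$.

\begin{remark}
The speed $GS(\mu_q,\mu_q,q\tau'(q)-\tau(q))$ is also studied in \cite{BS}. For $q\ne0$, the three theorems hold for it with $x_n$ replaced by $x_n/|q|$. In particular, the limits are multiplied by $|q|$. Indeed,
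$$
\log\mu_q(I_u)+|u|h(q)=q\big(S_q(u)+q^{-1}\log Y_q[u]\big).
$$
The variable $\log Y$ enters our proofs only through the event $\Omega_n$ below. There it can be replaced by $\sup_K|q^{-1}\log Y_q|$, which has an exponential moment if $0\notin K$. Finally, $|q|$ is almost constant on the small intervals that we use.
\end{remark}

\subsection{Proof of Theorem~\ref{lil}}

For a compact interval $K\subset J_\varepsilon$ and $\delta\in(0,1)$, set
$$
Z_p=\sup_{q\in K}\mu_q\big(D_p(\mu,\tau'(q))\big)\le\oY .
$$
This notation is kept until the end of the section.

\begin{proposition}\label{Zp}
$\E Z_p\to0$ as $p\to\infty$.
\end{proposition}

\begin{proof}
Fix $\sigma>0$ with $\max_K\varphi''<\sigma^2<\varsigma^2$. We first show that, for large $n$ and $\sqrt n\le y\le\sqrt n\log n$,
\begin{align}
\E\sup_K\mu_q\big\{t:\ \big|\overline\Delta_n(t)-|S_q(t|n)|\big|>n^{1/3}\big\}&\le Cn^{-2},\label{reg}\\
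\E\sup_K\mu_q\big\{t:\ \max_{i\le n}|S_q(t|i)|>y\big\}&\le Ce^{-y^2/(2\sigma^2n)}.\label{maxi}
\end{align}
Here $\overline\Delta_n$ refers to $(\mu,\tau'(q))$. Let $k=\lfloor n^{1/4}\rfloor$. Let $\Omega_n$ be the event that $|X(u)|$ and $|\log Y[u]|$ are at most $n^{1/3}/3$ for all $|u|\le k$. The variables $|\log W_i|$ and $|\log Y|$ have exponential moments, so $\PP(\Omega_n^c)\le C^ke^{-cn^{1/3}}$. By H\"older's inequality, $\E(\oY\one_{\Omega_n^c})\le Ce^{-ck}$.

Write $t|n=vu$ with $|u|=k$. If $u$ is not extreme and $\Omega_n$ holds for the weights below $v$, then $t$ is not in the set in \eqref{reg}. The measure of that set is thus at most $\sum_{|v|=n-k}e^{L_q(v)}Z[v]$, where
$$
Z=\oY\one_{\Omega_n^c}+\sum_{u\in\A^k\text{ extreme}}\sup_K\mu_q(I_u)\le(2N+1)\oY.
$$
Since $\max_i\max_K\E W_{q,i}<1$, inequality \eqref{grid} gives $\E\sup_K\mu_q(I_u)\le Cke^{-ck}$. Now \eqref{reg} follows from Lemma~\ref{avg}.3. This part only uses $K\subset J$.

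For \eqref{maxi}, divide $K$ into $O(n)$ intervals $K'$ of length at most $1/n$. For each of them put
$$
Z=\sup_{K'}\mu_q\big\{t:\ \max_{i\le n}|S_q(t|i)|>y-n^{1/3}\big\}.
$$
On $\Omega_n$ we have $|S_q(v)|\le n^{1/3}$ for $|v|\le k$. So for $q\in K'$, the measure in \eqref{maxi} is at most $\sum_{|v|=k}e^{L_q(v)}Z[v]$.

By \eqref{grid} and the bound $Y_q[u]\le\oY[u]$, estimating $\E Z$ reduces to estimating the random walks attached to the two end points of $K'$. Doob's inequality with parameter $\pm\theta$, where $\theta=y/(\sigma^2n)$, gives
$$
\E Z\le C\exp\big(-\theta(y-2n^{1/3})+n\sigma^2\theta^2/2\big)\le Ce^{-y^2/(2\sigma^2n)}.
$$
By Lemma~\ref{avg}.1, replacing $Z[v]$ by $\E Z$ in all the $O(n)$ sums costs at most $Cne^{-ck}$ in expectation. After this replacement each sum is at most $\oY\,\E Z$. The errors $Cne^{-ck}$ and $\E(\oY\one_{\Omega_n^c})$ are negligible because $y\le\sqrt n\log n$. This proves \eqref{maxi}.

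Now fix $\sigma'\in(\sigma,\varsigma)$ and a large integer $A$, and let $y_n=x_{\max(n,p)}-(1-\delta)x_p$. By \eqref{reg}, it suffices to control the points with $|S_q(t|n)|>y_n-n^{1/3}$ for some $n\ge p/2$.

For $n\le Ap$ we have $y_n\ge\delta x_p$, and $x_p/\sqrt p\to\infty$. One application of \eqref{maxi} shows that these $n$ contribute $o(1)$.

For $n>Ap$, assumption \eqref{eps} gives
$$
y_n\ge(1-A^{-1/2})x_n\ge n^{1/3}+\sigma'\sqrt{2n\log\log n}.
$$
Choose $\rho>1$ with $\rho\sigma^2<\sigma'^2$. By \eqref{maxi}, the block $\rho^i<n\le\rho^{i+1}$ contributes at most $Ci^{-\sigma'^2/(\rho\sigma^2)}$. These terms are summable, so their contribution tends to $0$ as $p\to\infty$.
\end{proof}

Inequality \eqref{up} for the cut $\{\emptyset\}$ gives $\sup_K\mu_q(E_p^c)\le Z_p$. The left side is non-increasing in $p$, so it tends to $0$ almost surely. This proves the first assertion of Theorem~\ref{lil}.

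For the second, \eqref{reg} shows that $\Delta_n(t)=|S_q(t|n)|+O(n^{1/3})$ almost surely, for $\mu_q$-almost every $t$. The Hartman--Wintner law of the iterated logarithm, applied to a walk of variance $\varphi''(q)$, concludes. \qed

\subsection{Proof of Theorem~\ref{linear}}\label{prooflinear}

We begin with two reductions.

First, it suffices to prove each almost sure bound, with an arbitrarily small error, uniformly on some neighborhood $U$ of each given point $q_0$. Indeed, we may shrink $U$ to an interval with rational end points and round the bound to a rational number. Only countably many null events are then involved. The uniform statement in item 1 follows by compactness.

Second, the change $(X,q)\to(-X,-q)$ preserves $L_q$, $|S_q|$ and $\kappa$, and the arguments below do not use $\varphi(1)=0$. We may therefore take $q_0\ge0$.

Fix $q_0\in J_\varepsilon$ and a compact interval $K\subset J_\varepsilon$ containing $q_0$ in its interior. The key estimate is the following, proved in Section~\ref{proofratio}.

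\begin{proposition}\label{ratio}
Let $0<a<\kappa(q_0)$ and $R_m^\pm=Y_{q_0\pm2\theta,m}/Y_{q_0\pm\theta,m}$. For every small enough $\theta>0$ and for both signs,
$$
\sup_m\E\big((R_m^\pm)^{a/\theta}\big)<\infty.
$$
\end{proposition}

\begin{proposition}\label{upper}
If $0<a<\kappa(q_0)$, there is a neighborhood $U$ of $q_0$ such that, for large $p$,
$$
\PP(G_q>p\text{ for some }q\in U)\le e^{-ax_p}.
$$
\end{proposition}

\begin{proof}
Choose $a'<\kappa(q_0)$ and $\delta$ with $a'(1-3\delta)>a$. Let $x=x_p$ and $m=\lceil Ax\rceil$, where $A$ is a constant to be chosen. Note that $m\le p/2$ for large $p$.

Let $c$ be as in Lemma~\ref{avg}. By that lemma and Markov's inequality, there is $c_1>0$, independent of $A$, such that the following holds outside an event of probability $Ce^{-c_1m}$. We have $\uY\ge e^{-cm/4}$, and for all $s\in K$ the three quantities
$$
|Y_s-Y_{s,m}|,\qquad\Big|\sum_{|v|=m}e^{L_s(v)}(Z_p[v]-\E Z_p)\Big|,\qquad\Big|\sum_{|v|=m}e^{L_s(v)}(\oY[v]-\E\oY)\Big|
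$$
are at most $e^{-cm/2}$. In particular they are at most $e^{-cm/4}Y_{s,m}$. Fix $A$ with $c_1A>a$, and work outside this event.

Let $\theta$ be small and $U=[q_0-\theta,q_0+\theta]$. For $q\in U$ and $|v|=m$ we have $L_{q\pm\theta}(v)=L_q(v)\pm\theta S_q(v)-m\Lambda_q(\pm\theta)$. Hence
$$
e^{L_q(v)}\one_{\{|S_q(v)|>(1-\delta)x\}}\le e^{-\theta(1-\delta)x+Cm\theta^2}\big(e^{L_{q+\theta}(v)}+e^{L_{q-\theta}(v)}\big).
$$
The function $s\mapsto\log Y_{s,m}+m\varphi(s)=\log\sum_{|v|=m}e^{sX(v)}$ is convex. Comparing its increments gives $Y_{q\pm\theta,m}/Y_{q,m}\le e^{Cm\theta^2}R_m^\pm$. Now \eqref{up} for the cut $\A^m$, together with Proposition~\ref{Zp}, yields
$$
\sup_{q\in U}\frac{\mu_q(E_p^c)}{Y_q}\le o(1)+Ce^{-\theta(1-\delta)x+Cm\theta^2}(R_m^++R_m^-).
$$
The constant $C$ does not depend on $\theta$. Take $\theta$ so small that $CA\theta\le\delta$ and that Proposition~\ref{ratio} holds for $a'$. Outside a further event of probability $O(e^{-a'(1-3\delta)x})$, both $R_m^\pm$ are at most $e^{\theta(1-3\delta)x}$. The right side above is then $o(1)$, so $G_q\le p$ for all $q\in U$.
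\end{proof}

For lower bounds, fix a large number $B$. Call a word $v$ \emph{ordinary} if
$$
\uY[v]\ge1/B,\qquad\oY[v]\le B,\qquad Z_p[v]\le f/(4B).
$$
By Proposition~\ref{Zp}, the probability of this is as close to $1$ as we wish, provided that $B$ and then $p$ are large. Let $\LL$ be a cut of depth at most $p/2$ made of ordinary words. By \eqref{down}, for $q\in K$,
\begin{equation}\label{crit}
\sum_{v\in\LL:\ |S_q(v)|\le(1+\delta)x_p}\mu_q(I_v)\le\frac f2\,Y_q\quad\Longrightarrow\quad G_q>p.
\end{equation}

\begin{proposition}\label{lower}
Let $q_0\ne0$. In each of the following cases there is a neighborhood $U$ of $q_0$ such that
$$
\PP(G_q>p\text{ for all }q\in U)\ge e^{-ax_p}
$$
for the indicated values of $p$.

\noindent 1. If $\PP(\max_iW_{q_0,i}>1)>0$ and $a>\kappa_1(q_0)$: for all large $p$.

\noindent 2. If $a>\lambda(q_0)$: for infinitely many $p$, and for all large $p$ if the lower limit defining $\lambda(q_0)$ is a limit.
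\end{proposition}

\begin{proof}
1. We make a single path carry the mass. Let $d_0=\varphi(q_0)/q_0$ and $\omega=d_0-\varphi'(q_0)>0$, so that $\kappa_1(q_0)=\varphi^*(d_0)/\omega$. Choose $\eta$ and $\delta$ with $(1+2\delta)(\varphi^*(d_0)+\eta)<a\omega$.

By hypothesis, $\varphi'(q_0)<d_0<\operatorname{ess\,sup}\max_i\log W_i$. Hence $\varphi^*$ is finite and continuous near $d_0$. Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} then gives $d>d_0$ and $k\ge1$ such that
\begin{equation}\label{cramer}
\sum_{u\in\A^k}\PP(X(u)\ge kd)>e^{-k(\varphi^*(d_0)+\eta)}.
\end{equation}
Choose $U\subset K\cap(0,\infty)$ and $\rho>0$ so that $qd-\varphi(q)\ge\rho$ and $d-\varphi'(q)\ge\omega$ on $U$.

For $u\in\A^k$, let $\mathcal E(u)$ be the event that $X(u)\ge kd$, that $|X(u')|\le B$ for all $u'\in\A^k$, and that every $u'\in\A^k\setminus\{u\}$ is ordinary. If $B$ and then $p$ are large, \eqref{cramer} remains true with these events. Note that $\mathcal E(u)$ does not depend on the weights $(W(uv))_v$.

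Let $n=\lceil(1+2\delta)x_p/(k\omega)\rceil$ and $v=u_1\cdots u_n$ with $u_i\in\A^k$. Let $\mathcal E_v$ be the event that $v$ is ordinary and that, for each $i$, the event $\mathcal E(u_i)$ holds for the weights below $u_1\cdots u_{i-1}$. By independence,
$$
\sum_v\PP(\mathcal E_v)\ge\tfrac12e^{-nk(\varphi^*(d_0)+\eta)}.
$$

Consider the cut formed by $v$ and the side words $u_1\cdots u_{i-1}u'$, where $u'\neq u_i$. Its depth is $O(x_p)=o(p)$. On $\mathcal E_v$, for $q\in U$, the side words of rank $i$ have total $\mu_q$-mass at most
$$
Ce^{L_q(u_1\cdots u_{i-1})}\le Ce^{-\rho k(n-i)}\mu_q(I_v).
$$
This has two consequences.

First, $\mu_{q_0}(I_v)\ge Y_{q_0}/C$, so at most $C$ of the events $\mathcal E_v$ can occur together. Therefore $\PP(\bigcup_v\mathcal E_v)\ge C^{-1}\sum_v\PP(\mathcal E_v)\ge e^{-ax_p}$ for large $p$.

Second, for a large constant $n_0$, the side words of rank at most $n-n_0$ carry at most $fY_q/2$. Every other word of the cut has $S_q\ge(n-n_0)k\omega-C>(1+\delta)x_p$. By \eqref{crit}, $G_q>p$ for all $q\in U$.

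2. Let $\lambda(q_0)<a'<a$, with $\delta$ so small that $a'(1+3\delta)<a$. Take a large $y$ with $\PP(\max_iW_i\le e^{-y})\ge e^{-a'y}$. Let $p$ be the largest integer with $(1+2\delta)x_p\le y$, so that $y\le(1+3\delta)x_p$. With probability at least $\frac12e^{-a'y}$, we have $\max_iW_i\le e^{-y}$ and all words of length one are ordinary. Then $|S_q(i)|\ge y-C>(1+\delta)x_p$ for all $i$ and all $q\in K$, and \eqref{crit} applies. If the lower limit is a limit, every large $y$ can be used.
\end{proof}

We can now conclude. The $b^j$ copies of generation $j$ are independent, and $e^{-ax_p}=b^{-ap\varepsilon_p}$. Apply Proposition~\ref{upper} with $p\varepsilon_p\sim(1+\eta)j/a$. A union bound and the Borel--Cantelli lemma give $\limsup_j\sup_UM_j/j\le(1+\eta)/a$. This proves item 1.

Next apply Proposition~\ref{lower} with $p\varepsilon_p\sim(1-\eta)j/a$. The probability that no copy satisfies $G_q[w]>p$ on all of $U$ is at most $\exp(-b^{\eta j/2})$. Hence $\inf_UM_j/j\ge(1-2\eta)/a$ for all large $j$, or for infinitely many $j$, according to the case. If $q_0$ is not exceptional, then either Proposition~\ref{lower}.1 applies or $\kappa_1(q_0)=\infty$. Item 2 follows. \qed

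\subsection{Proof of Proposition~\ref{ratio}}\label{proofratio}

By symmetry it suffices to treat the sign $+$ with $q_0\ge0$, and the sign $-$ with $q_0>0$. Write
$$
s=q_0\pm\theta>0,\qquad s'=q_0\pm2\theta,\qquad k=a/\theta,\qquad\tilde a=k(s'-s)=\pm a,\qquad R_m=R_m^\pm.
$$

\smallskip\noindent{\bf $\bullet$ Choice of an exponent.} There is $g>0$, independent of $\theta$, such that $\varphi$ is finite near $\tilde a+gq_0$ and
\begin{equation}\label{g}
\varphi(\tilde a+gq_0)<\tilde a\varphi'(q_0)+g\varphi(q_0).
\end{equation}

For the sign $+$ and $q_0=0$, any large $g$ works, since $a<\kappa(0)$ and $\varphi(0)>0$.

For the sign $+$ and $q_0>0$, the inequality $a<\kappa_1(q_0)$ provides an interior point $u$ of $\{\varphi<\infty\}$ with $\varphi(u)<(u\varphi(q_0)-ah(q_0))/q_0$. This is \eqref{g} with $g=(u-a)/q_0$. Comparing it with the tangent inequality $\varphi(u)\ge h(q_0)+u\varphi'(q_0)$ shows that $g>1$. In particular $0<a<u$, so $\varphi(a)<\infty$.

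For the sign $-$, take $g=1+a/q_0$. Then \eqref{g} reduces to $ah(q_0)/q_0>0$.

From now on $\theta$ is so small that $k>g$ and, for the sign $-$, $a/s<g$.

\smallskip\noindent{\bf $\bullet$ A weighted ratio.} Define
$$
T_m=R_mY_{s,m}^{g/k}=\frac{Y_{s',m}}{Y_{s,m}^{1-g/k}},\qquad A_i=\frac{W_{s',i}}{W_{s,i}^{1-g/k}}.
$$
We have $Y_{s',m+1}=\sum_iW_{s',i}Y_{s',m}[i]$, and $Y_{s,m+1}\ge W_{s,i}Y_{s,m}[i]$ for each $i$. Hence $T_{m+1}\le\sum_iA_iT_m[i]$. Moreover,
$$
\log\E\sum_iA_i^k=\varphi(\tilde a+gs)-k\big(\varphi(s')-\varphi(s)\big)-g\varphi(s).
$$
By \eqref{g}, this is negative for small $\theta$. Finally $T_m\le\oY/\uY$, and this bound has a finite moment of some positive order. Lemma~\ref{pos} gives $\sup_m\E T_m^k<\infty$.

\smallskip\noindent{\bf $\bullet$ Removing the weight.} Let $P_i=W_{s,i}Y_{s,m}[i]/Y_{s,m+1}\le1$. Then $R_{m+1}=\sum_iP_i(W_{s',i}/W_{s,i})R_m[i]$, so
\begin{equation}\label{recR}
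R_{m+1}^k\le C\sum_iP_i^k\,W_i^{\tilde a}\,R_m[i]^k.
\end{equation}
Put $V=\inf_mY_{s,m}>0$ and $\zeta_i=\sum_{i'\ne i}W_{s,i'}V[i']$. Fix $\eta>0$. On $\{\zeta_i\ge\eta\}$ we have $P_i^k\le P_i^g\le(W_{s,i}Y_{s,m}[i]/\eta)^g$. The $i$-th term of \eqref{recR} is then at most $C\eta^{-g}A_i^kT_m[i]^k$, whose expectation is bounded in $m$.

To handle $\{\zeta_i<\eta\}$, we claim that
\begin{equation}\label{Xi}
P_i^k\,W_i^{\tilde a}\le\Xi_i\max(1,Y_{s,m}[i])^g,
\end{equation}
where $\Xi_i$ is integrable, does not depend on $m$, and is a function of $W$ and $(V[i'])_{i'\ne i}$.

For the sign $+$, take $\Xi_i=W_i^a$. For the sign $-$, let $W_*=\max_{i'}W_{i'}$ and take
$$
\Xi_i=W_*^{-a}\Big(1+\sum_{i'\neq i}V[i']^{-a/s}\Big).
$$
If $W_i=W_*$, then \eqref{Xi} is clear. Otherwise $W_*=W_{i'}$ for some $i'\ne i$, and
$$
P_i^k\le P_i^{a/s}\le(W_i/W_*)^a\big(Y_{s,m}[i]/V[i']\big)^{a/s},
$$
which gives \eqref{Xi} again. Since $a<\lambda(q_0)$, we have $\E W_*^{-a}<\infty$. Lemma~\ref{neg}, applied to the vector $(W_{s,i})_i$, then gives $\E V^{-a/s}<\infty$. So $\Xi_i$ is integrable.

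Now $\max(1,Y_{s,m})^gR_m^k\le R_m^k+T_m^k$, and the pair $(\Xi_i,\zeta_i)$ is independent of $(R_m[i],T_m[i])$. Taking expectations in \eqref{recR} gives
$$
\E R_{m+1}^k\le C\sum_i\E\big(\Xi_i\one_{\{\zeta_i<\eta\}}\big)\,\E R_m^k+C_\eta,
$$
where $C$ does not depend on $\eta$. For small $\eta$, the coefficient of $\E R_m^k$ is at most $1/2$. Since $R_0=1$, the sequence $\E R_m^k$ is bounded. \qed

\subsection{Proof of Theorem~\ref{loga}}

Fix $q_0\in J_0\cap J_\varepsilon$ and a compact interval $K\subset J_0\cap J_\varepsilon$ containing $q_0$ in its interior. We write $r,\beta,\mathcal D,\ell,L,S$ for the objects attached to $q_0$. For $q\in K$, the increments of $L_q$ lie in a fixed interval $[-C,-c]$, and those of $S_q$ are bounded. We use the first reduction of Section~\ref{prooflinear}.

For $w\in\Sigma$ and a probability vector $\pi$, let $d(w,\pi)=\sum_i\pi_i\log w_i$ and $H(\pi)=-\sum_i\pi_i\log\pi_i$. The Gibbs variational principle gives $\psi(s)=\max_{w,\pi}(H(\pi)+sd(w,\pi))$. By convex duality, the graph of $\mathcal H$ is the upper boundary of the convex hull of the compact set of points $(d(w,\pi),H(\pi))$. In particular, $\mathcal D$ is a compact interval on which $\ell\ge c$.

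Choose $w^-\in\Sigma$ with $\sum_i(w^-_{q_0,i})^r=1$, and let $\pi_i=(w^-_{q_0,i})^r$. Then $H(\pi)=r\ell(d(w^-,\pi))$, so $\mathcal D$ is not empty.

\begin{lemma}\label{expo}
The variable $\oY$ has an exponential moment.
\end{lemma}

\begin{proof}
Condition on the first $m$ generations. Then $Y_{q,m+1}-Y_{q,m}$ and its derivative in $q$ are sums of independent centered terms bounded by $C(m+1)e^{L_q(v)}$. Also $\sum_{|v|=m}e^{2L_q(v)}\le e^{-cm}Y_{q,m}$. By Hoeffding's inequality, their conditional $L^k$ norms are at most $C(m+1)e^{-cm/2}(kY_{q,m})^{1/2}$, for all $k\ge1$.

Let $\oY_n=\max_{m\le n}\sup_KY_{q,m}$, which is a bounded variable. Using \eqref{sob} and summing over $m$, we get $\|\oY_n\|_k\le1+C\sqrt k\,\|\oY_n\|_k^{1/2}$. Hence $\|\oY\|_k\le Ck$ for all $k\ge1$.
\end{proof}

\noindent{\bf $\bullet$ The upper bound.} Fix a small $\eta>0$ and let $Q=j^{1+\eta}$. For an integer $z\ge0$, let $\LL_z$ be the cut of the minimal words with $L(v)\le-z$. On $\LL_z$ we have $L=-z+O(1)$ and $cz\le|v|\le Cz$. Also $\#\LL_{z+1}\le C\#\LL_z$. The definition of $r$ gives $\sum_{v\in\LL_z}e^{rL(v)}\ge1$, so $\#\LL_z\ge e^{rz}$.

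Let $z$ be the first integer with $\#\LL_z\ge Q$, and put $\LL=\LL_z$. Then
$$
Q\le\#\LL\le CQ,\qquad c\log Q\le z\le(\log Q+C)/r.
$$
The cut $\LL$ is a stopping line. Given $\LL$ and the weights at the strict prefixes of its words, the cascades below its words are independent copies of the original one.

Let $\mathcal B$ be the set of $v\in\LL$ such that $X(v)/|v|$ is at distance more than $\eta$ from $\mathcal D$. We claim that, for some $\eta_1>0$,
\begin{equation}\label{few}
\#\mathcal B\le C_\eta Q^{1-\eta_1}.
\end{equation}
Let $d^+=\max\mathcal D+\eta$. Since $d^+\notin\mathcal D$, there is $s$ such that the affine function $d\mapsto\psi(s)-sd-r\ell(d)$ takes a negative value $-\eta'$ at $d^+$. This function is non-negative on $\mathcal D$, so it is at most $-\eta'$ on $[d^+,\infty)$. If $v\in\LL$ and $X(v)\ge|v|d^+$, it follows that
$$
1\le e^{sX(v)-|v|\psi(s)}e^{-rL(v)-\eta'|v|}\le CQ^{1-c\eta'}e^{sX(v)-|v|\psi(s)}.
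$$
The sum of $e^{sX(v)-|v|\psi(s)}$ over any cut is at most $1$. The words lying to the left of $\mathcal D$ are counted in the same way. This proves \eqref{few}.

For $v\in\LL\setminus\mathcal B$ and $d=X(v)/|v|$, we have
$$
|S(v)|=-L(v)\frac{|d-\varphi'(q_0)|}{\ell(d)}\le(\beta+C\eta)\log Q
$$
when $j$ is large. Put $\eta_2=\min(\eta_1/4,\eta/10)$. Choose an interval $U$ around $q_0$ so small that $|L_q-L|$ and $|S_q-S|$ are at most $\eta_2\log Q$ on $\LL$, for all $q\in U$. The probability vector $P_q(v)=e^{L_q(v)}/\sum_{u\in\LL}e^{L_q(u)}$ then satisfies
$$
\max_{\LL}P_q\le CQ^{-1+2\eta_2},\qquad P_q(\mathcal B)\le C_\eta Q^{-\eta_1/2}.
$$

Let $p$ be the least integer with $(1-\delta)x_p\ge(\beta+(C+1)\eta)\log Q$. The depth of $\LL$ is $O(x_p)=o(p)$. By \eqref{up},
\begin{equation}\label{quot}
\frac{\mu_q(E_p^c)}{Y_q}\le\frac{\sum_{v\in\LL}P_q(v)\big(Z_p[v]+\oY[v]\one_{\mathcal B}(v)\big)}{\sum_{v\in\LL}P_q(v)\uY[v]}.
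\end{equation}
Conditionally on the stopping line, the numerator has mean $o(1)$ and the denominator has mean $\E\uY>0$. All the random variables in these sums are dominated by $2\oY[v]$. By Lemma~\ref{expo} and Bernstein's inequality \cite[Theorem 2.8.2]{V}, each sum deviates from its mean by any fixed amount with probability at most $2\exp(-cQ^{1-2\eta_2})$.

Apply this at $O(\log Q)$ points of $U$ spaced by $1/\log Q$. Between two consecutive points, each $P_q(v)$ changes by a bounded factor. So \eqref{quot} is at most $1-f$ on all of $U$, outside an event of probability $C\log Q\,\exp(-cQ^{1-2\eta_2})$. Since $Q^{1-2\eta_2}\ge j^{1+\eta/2}$, a union bound over the $b^j$ copies gives, almost surely,
$$
\limsup_{j\to\infty}\sup_U\frac{M_j}{\log_bj}\le\frac{(1+\eta)(\beta+C\eta)}{1-\delta}.
$$

\smallskip\noindent{\bf $\bullet$ The lower bound.} We may assume that $\beta>0$. Let $d$ attain the maximum in \eqref{beta}, and write $\ell$ for $\ell(d)$ from now on. Fix a small $\eta>0$. The constants in the symbols $O(\cdot)$ below do not depend on $\eta$, provided that $m$ is large in terms of $\eta$.

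A \emph{pattern} is a cut $\LL$ together with a vector of $\Sigma$ prescribed at each strict prefix of its words. It is \emph{realized} if, at each such prefix, the actual weights are within a factor $e^\eta$ of the prescribed ones. For all large multiples $m$ of a fixed integer, we shall build a pattern of depth $O(m)$ with the following properties.
\begin{itemize}
\item[(a)] It uses a finite set of vectors independent of $m$, and $\#\LL\le e^{r\ell m+O(\sqrt\eta\,m)}$.
\item[(b)] In every realization, the words with $|S_q(v)|\ge m|d-\varphi'(q_0)|-O(\eta m)$ carry a proportion $1-o(1)$ of $\sum_{v\in\LL}e^{L_q(v)}$.
\end{itemize}
Property (b) will hold uniformly for $|q-q_0|\le\eta$ if $r<1$, and for $q=q_0$ if $r=1$.

Assume this for the moment. Choose $m=(1-O(\sqrt\eta))\log j/(r\ell)$ so that $\#\LL\le j^{1-\eta}$. Let $p$ be the largest integer such that $(1+\delta)x_p$ is smaller than the lower bound in (b). There are fewer strict prefixes than words in $\LL$. So with probability at least $\exp(-C_\eta j^{1-\eta})$, the pattern is realized and all its words are ordinary. Almost surely, for all large $j$, this happens in one of the $b^j$ copies. By \eqref{crit},
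$$
\liminf_{j\to\infty}\frac{M_j(q)}{\log_bj}\ge\frac{\beta-O(\sqrt\eta)}{1+\delta},
$$
uniformly for the values of $q$ covered by (b).

\emph{Construction when $r<1$.} The point $(d,\mathcal H(d))$ is a finite convex combination of points $(d(w,\pi),H(\pi))$, and $\mathcal H(d)\ge r\ell$. Count the words with prescribed digit frequencies, and discard some if necessary. This gives $k\ge1$, vectors $w^1,\dots,w^k\in\Sigma$ and a set $\mathcal G\subset\A^k$ such that
$$
|\log\#\mathcal G-kr\ell|\le\eta k,\qquad\Big|\sum_{l=1}^k\log w^l_{u_l}-kd\Big|\le\eta k\quad(u\in\mathcal G).
$$
Let $m=nk$ and $z=(\ell+\sqrt\eta)m$. Below each word of $\mathcal G^i$, $0\le i<n$, prescribe $w^1,\dots,w^k$ at the next $k$ generations. Below each side word $v\in\mathcal G^i(\A^k\setminus\mathcal G)$, prescribe $w^-$ until $L\le-z$. For the moment $L$ is computed with the prescribed weights. The resulting cut is $\mathcal G^n\cup\LL'$, where $\LL'$ consists of descendants of side words.

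There are at most $e^{ikr\ell+O(\eta m)}$ side words of rank $i$, and each has $L(v)=-ik\ell+O(\eta m)>-z$. The vector $w^-$ preserves the sum of $e^{rL}$, so such a word has at most $Ce^{r(z+L(v))}$ descendants in $\LL'$. Thus $\#\LL'\le e^{rz+O(\eta m)}$, which gives (a). It also gives
$$
\sum_{v\in\LL'}e^{L(v)}\le e^{-(1-r)z+O(\eta m)},\qquad\text{while}\quad\sum_{v\in\mathcal G^n}e^{L(v)}\ge e^{-(1-r)\ell m-O(\eta m)}.
$$
The ratio of these sums is at most $e^{-(1-r)\sqrt\eta\,m+O(\eta m)}$, which tends to $0$ if $\eta$ is small. On $\mathcal G^n$ we have $X(v)=md+O(\eta m)$. Passing to a realization, and from $q_0$ to $q$, changes $X$, $L$ and $S$ by $O(\eta m)$ only. This proves (b).

\emph{Construction when $r=1$.} Now $(w_{q_0,i})_i$ is a probability vector for every $w\in\Sigma$. We have $H(\pi)\le\ell_{q_0}(d(w,\pi))$, with equality only if $\pi$ is this vector. So $\mathcal D$ is the convex hull of the numbers $d_w=\sum_iw_{q_0,i}\log w_i$. The ratio in \eqref{beta} is quasi-convex, so we may take $d=d_w$ for some $w\in\Sigma$.

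Prescribe $w$ everywhere until $L\le-\ell m$. The cut has at most $Ce^{\ell m}$ words, which gives (a). In a realization, $e^{L}$ is a probability on the cut. Under it, the successive digits have conditional laws within $O(\eta)$ of $(w_{q_0,i})_i$. By Chebyshev's inequality for stopped martingales, $X(v)=|v|d+O(\eta m)$ with probability $1-o(1)$. For such $v$, the number $L(v)$ equals both $-|v|\ell+O(\eta m)$ and $-m\ell+O(\eta m)$. Hence $|v|=m+O(\eta m)$, and (b) follows.

It remains to check that the values with $r(q)=1$ can be treated one at a time. Suppose that two vectors of $\Sigma$ are not permutations of each other. Their power sums then agree for only finitely many $q$, so only finitely many $q$ have $r(q)=1$. Otherwise $r(q)=1$ and $\mathcal D_q=\{\varphi'(q)\}$ for all $q$, so $\beta\equiv0$ and no lower bound is needed. \qed

\section{Growth speed along typical points}\label{typical}

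For the ubiquity theorems, what matters is the speed of the copies met along a $\mu_q$-typical point. In \cite[Theorem 3]{BS} this speed is bounded by $j(\log j)^{-a}$, for any $a>0$, almost surely for almost every $q$. Proposition~\ref{upper} gives a much smaller bound, valid for every $q$.

\begin{theorem}
Almost surely, for all $q\in J_\varepsilon$ and $\mu_q$-almost every $t$,
$$
G_q[t|j]\,\varepsilon_{G_q[t|j]}=O(\log j).
$$
In particular, $G_q[t|j]=o((\log j)^2)$.
\end{theorem}

\begin{proof}
Take $a$ and a compact interval $U$ as in Proposition~\ref{upper}, and apply Lemma~\ref{avg} with $K=U$. Let $p_j$ be the least integer with $ax_{p_j}\ge A\log j$, where $A(1-1/\gamma)=2$. Put
$$
Z=\oY\,\one_{\{G_q>p_j\text{ for some }q\in U\}}.
$$
By Proposition~\ref{upper} and H\"older's inequality, $\E Z\le Cj^{-2}$. Lemma~\ref{avg}.3 then gives
$$
\E\sup_{q\in U}\mu_q\{t:\ G_q[t|j]>p_j\}\le\E\sup_{q\in U}\sum_{|v|=j}e^{L_q(v)}Z[v]\le Cj^{-2}.
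$$
Almost surely, these masses are therefore summable in $j$ for all $q\in U$. The Borel--Cantelli lemma, applied to each $\mu_q$, gives $G_q[t|j]\le p_j$ for large $j$. Countably many intervals $U$ cover $J_\varepsilon$, which proves the first assertion. The second follows because $x_n/\sqrt n\to\infty$.
\end{proof}

\end{document}
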